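# Range Entropy of Every Order in Polylogarithmic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A range entropy query over $n$ weighted, colored points in $\mathbb R^d$ asks for the Shannon or Rényi entropy of the color distribution inside a rectangle. For $d\ge2$ and near-linear space, the known approximations are all randomized, and for Rényi orders $\alpha>2$ their query time is polynomial in $n$. We remove both limitations with one data structure. It is deterministic, has size $O(n\log^d n)$, and supports insertions and deletions in polylogarithmic amortized time. In $(\log n)^{O(d/\varepsilon)}$ time it deterministically approximates the entropy in a rectangle within a factor $1+\varepsilon$, for all orders $\alpha\in[1,\infty]$ at once. For multiplicative error, this answers a question of Esmailpour, Krishnan and Sintos. With random bits at query time, the same structure gives multiplicative and additive approximations for every fixed order $\alpha\ge0$ in $\operatorname{polylog}(n)/\varepsilon^2$ time, improving their $\tilde O(n^{1-1/\alpha}/\varepsilon^2)$ bound. We also give lower bounds, one in a restricted model and one conditional, for the dependence on $\varepsilon$ and $\alpha$.

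## 1. Introduction

For a probability distribution $p$ on a finite set and $\alpha\in[0,\infty)\setminus\{1\}$, the Rényi entropy of order $\alpha$ is
$$H_\alpha(p)=\frac1{1-\alpha}\log\sum_{c:\,p_c>0}p_c^\alpha ,$$
where $\log$ has base 2. The limit $\alpha\to1$ is the Shannon entropy $H_1$, and the limit $\alpha\to\infty$ is the min-entropy $H_\infty(p)=-\log\max_c p_c$. The value $H_\alpha(p)$ is nonincreasing in $\alpha$.

Different orders describe different features of a column of data. Order 0 counts its distinct values, order 1 measures its compressibility, order 2 determines the size of its self-join, and larger orders measure skew. Partitioning algorithms and data analysts need these quantities for many different subsets of the same table. This motivates the following problem, introduced in [EKS25].

**Definition 1.1 (Range entropy query problem).** Let $P$ be a set of $n$ points in $\mathbb R^d$, where $d$ is a constant. Each point has a color and a positive weight. Store $P$ so that, for an axis-parallel rectangle $R$, one can compute or approximate $H_\alpha(P\cap R)$. This is the entropy of the distribution that gives each color its share of the weight in $R$.

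The difficulty is that entropy is not decomposable. If two point sets are each uniform on $s$ colors, the entropy of their union lies between $\log s$ and $\log s+1$, depending on which colors they share. For this reason exact queries are at least as hard as set intersection queries [EKS25].

Esmailpour, Krishnan and Sintos therefore also study approximations. They approximate the Shannon entropy in polylogarithmic time by sampling. For order $\alpha>1$ they obtain query time $\tilde O(n^{1-1/\alpha})$. They give deterministic approximations only for $d=1$, and they ask whether these extend to higher dimensions.

**Useful notation.** For a query $R$, let $f(c)$ be the weight of color $c$ in $P\cap R$. Let $W=\sum_c f(c)$, which we assume is positive, and let $p_c=f(c)/W$. A $(1+\varepsilon)$-approximation of $H$, where $0<\varepsilon<1$, is a number in $[H/(1+\varepsilon),(1+\varepsilon)H]$. We write $\mu=\min\{\alpha,1/\varepsilon\}$. *With high probability* means with probability $1-n^{-C}$ for any desired constant $C$. As in [EKS25], we use the real RAM, with logarithms and powers.

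**Summary of results.** All upper bounds use the same deterministic, fully dynamic structure. Both $\alpha$ and $\varepsilon$ are supplied at query time.

| Order | Guarantee | Query time in [EKS25] | Query time here |
|---|---|---|---|
| $1\le\alpha\le\infty$ | factor $1+\varepsilon$, deterministic | $\tilde O(n)$ (exact, finite $\alpha$) | $(\log n)^{O(d/\varepsilon)}$ |
| fixed $\alpha>1$ | factor $1+\varepsilon$, randomized | $\tilde O(n^{1-1/\alpha}/\varepsilon^2)$ | $(\log n)^{O(d\alpha)}/\varepsilon^2$ |
| fixed $\alpha>1$ | additive $\Delta$, randomized | $\tilde O(n^{1-1/\alpha}/\Delta^2)$ | $(\log n)^{O(d\alpha)}/\Delta^2$ |
| $0\le\alpha<1$ | factor $1+\varepsilon$, randomized | not stated | $(\log n)^{O(d)}/\varepsilon^2$ |

*Table 1. Query times with $\tilde O(n)$ space, for $d\ge2$.*

- In Section 3 we prove two lower bounds. First, a deterministic procedure that examines $k$ parts of the range separately needs $k^{\Omega(1/\varepsilon)}$ questions for Shannon entropy, and it needs polynomially many in $n$ for $0<\alpha<1$. Second, under a weak form of the set intersection conjecture, no structure of size close to linear has query time $n^{o(1)}2^{o(\mu)}$.
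- In Section 4 we prove our main result, the deterministic approximation (Theorem 4.3). It has no additive error term, so it remains accurate when the entropy is close to zero. The idea is that splitting a color among $k$ parts adds at most $\log k$ bits to the cost of describing it. For a color of probability below $k^{-1/\varepsilon}$, this is only an $\varepsilon$ fraction of that cost. The remaining colors are few, and each is among the heaviest colors of some part.
- In Section 5 we use sampling to make the dependence on $1/\varepsilon$ quadratic for every fixed order (Theorem 5.3). The same query approximates all frequency moments.

With $O(n^{1+\delta})$ space, the deterministic and randomized query times become $2^{O(1/\varepsilon)}\log^2n$ and $2^{O(\mu)}\varepsilon^{-2}\log^3n$.

**Related work.** The closest work is [EKS25]. For randomized Shannon queries, its bound has fewer logarithmic factors than ours. For $d=1$, its deterministic structures have a better dependence on $\varepsilon$, but they are static and incur an additive error.

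Two general methods apply when $d\ge2$. The first treats the range as a distribution that can be sampled and evaluated. This needs $\Omega(n^{1-1/\alpha})$ accesses for constant additive error [CKOS15]. The second stores linear sketches in a range tree. For $\alpha\le2$, stable sketches [Ind06] then give a randomized polylogarithmic solution. For $\alpha>2$, sketches must have polynomial size [BJKS04].

Our structure gives sorted and random access to each part of the range, as in rank aggregation [FLN03]. Lists of frequent colors in canonical subsets were used for range majority queries in [KN08].

The randomized query adapts known ideas. Large frequency moments of a sum of $k$ nonnegative vectors can be estimated with communication polynomial in $k$ [WZ12, KVW14]. Sampling inversely to rank serves all monotone statistics at once [Coh15]. Treating a dominant color separately, and passing through the Tsallis entropy, are techniques from [CCM07, HNO08]. Our first lower bound uses the fooling-set method of [AMS99, CK16]. We know of no earlier form of the deterministic approximation.

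## 2. Preliminaries

**Majorization.** For a nonnegative vector $x$, padded with zeros as needed, let $\operatorname{top}_r(x)$ be the sum of its $r$ largest entries. Splitting an entry into nonnegative parts does not increase any $\operatorname{top}_r$. Neither does replacing each entry of a group by the group's average.

We use Karamata's inequality [MOA11]: if $x$ and $y$ have the same sum and $\operatorname{top}_r(x)\le\operatorname{top}_r(y)$ for all $r$, then $\sum_i x_i^\alpha\le\sum_i y_i^\alpha$ for every $\alpha\ge1$.

**Ranked lists.** The *ranked list* of a point set holds its colors in order of decreasing total weight, with ties broken by color. We store it in two balanced search trees. One is keyed by color. The other is keyed by weight and stores subtree sizes and subtree weights. In $O(\log n)$ time we can then:

- find the weight and rank of a given color;
- find the color of a given rank;
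- sum the weights in an interval of ranks;
- insert, delete or reweight a color.

**Canonical sets.** The next lemma combines range trees of large fan-out [BM80] with the logarithmic method [BS80].

**Lemma 2.1.** *Let $b\ge2$ be an integer, $h=\lceil\log_b n\rceil+1$, and $\lambda=(b^2h)^d$. There is a deterministic structure that maintains a family of canonical subsets of $P$ together with their ranked lists. It has size $O(n\lambda)$, is built in $O(n\lambda\log n)$ time, and supports insertions and deletions in $O(bh\lambda\log n)$ amortized time. Given $R$, it finds in $O(k\log n)$ time a partition of $P\cap R$ into at most $k=O(h^{d+1})$ canonical sets.*

*Proof.* First let $P$ be static. For $d=1$, build a balanced $b$-ary tree over the sorted points. Every run of consecutive children of a node defines a canonical set. Each point lies in at most $b^2h$ of these sets, and each interval is a disjoint union of at most $2h$ of them. For $d>1$, recurse on each of these sets with the remaining coordinates. Each point then lies in at most $\lambda$ canonical sets, and each rectangle is a disjoint union of at most $(2h)^d$ of them.

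To support insertions, keep $O(h)$ static structures, where level $i$ has capacity $b^{i+1}$. A new point enters level 0. An overflowing level passes all its points to the next level, and the last level reached is rebuilt. Level $i$ is rebuilt only after receiving at least $b^i$ points, which gives the amortized bound. A query is decomposed in every level.

A deletion subtracts the point's weight from the $O(\lambda)$ ranked lists that contain it. We rebuild everything after $n/2$ updates. ∎

We call the canonical sets $P_1,\dots,P_k$ of a query its *pieces*, adding empty pieces if necessary. We write $f_v(c)$ for the weight of color $c$ in $P_v$, so $f(c)=\sum_v f_v(c)$. We use two settings of the lemma.

- **Setting A** ($b=2$). The size is $O(n\log^d n)$, the construction time is $O(n\log^{d+1}n)$, the update time is $O(\log^{d+2}n)$, and $k=O(\log^{d+1}n)$.
- **Setting B** ($b=\lceil n^{\delta/(2d+2)}\rceil$ for a constant $\delta>0$). The size and construction time are $O(n^{1+\delta})$, the update time is $O(n^\delta)$, and $k=O(1)$.

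## 3. Lower Bounds

### 3.1 Deterministic procedures

A *piecewise procedure* learns about the range only through yes/no questions. Each question is addressed to one piece, and its answer depends only on the question and on the color weights in that piece. The procedure of Section 4 has this form. For weights of $O(\log n)$ bits it asks $k^{O(1/\varepsilon)}\operatorname{polylog}n$ questions.

Let $k\ge4$, let $s\ge k^2$ be a power of two, and put $D=\lfloor s/k\rfloor$. For each polynomial $\varphi$ over $\mathbb F_s$ of degree less than $D$, define the color set
$$S_\varphi=\{(x,\varphi(x)):x\in\mathbb F_s\}.$$
There are $s^D$ such sets, and any two share at most $s/k$ colors.

We give each piece one of these sets, with unit weights. Call the input *equal* if all pieces hold the same set, and *mixed* if they hold $k$ distinct sets. An equal input has entropy $\log s$ of every order. A mixed input has
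$$\sum_c f(c)^2\le ks+k(k-1)s/k\le2ks.$$
Hence, for a mixed input and $\alpha\le2$,
$$H_\alpha\ge H_2\ge\log s+\log(k/2).\tag{1}$$

**Lemma 3.1.** *A deterministic piecewise procedure that distinguishes equal inputs from mixed inputs asks at least $D$ questions in the worst case.*

*Proof.* Suppose it asks at most $C$ questions, so that it has at most $2^C$ transcripts. If $s^D>(k-1)2^C$, then the equal inputs of $k$ distinct sets $S_{\varphi_1},\dots,S_{\varphi_k}$ have the same transcript. By induction on the questions, the mixed input that gives $S_{\varphi_v}$ to piece $v$ has this transcript too, a contradiction. Therefore $C\ge D\log s-\log k\ge D$. ∎

**Theorem 3.2.** *Consider deterministic piecewise procedures that compute a $(1+\varepsilon)$-approximation of $H_\alpha$ from $k\ge4$ pieces.*

*(a) If $1\le\alpha\le2$ and $\varepsilon\le1/20$, they need at least $k^{1/(15\varepsilon)}$ questions on some input with $k^{O(1/\varepsilon)}$ points.*

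*(b) If $0<\alpha<1$ and $(1+\varepsilon)^2<(k/2)^{1-\alpha}$, they need $\Omega(n/k^2)$ questions on $n\ge 2k^3$ weighted points.*

*Proof.* (a) Let $s$ be the largest power of two with $3\varepsilon\log s<\log(k/2)$. Then $s\ge k^{1/(6\varepsilon)}/2\ge k^2$. Also $(1+\varepsilon)^2\log s<\log s+\log(k/2)$, so by (1) the approximation distinguishes equal from mixed inputs. Finally,
$$D\ge s/(2k)\ge k^{1/(6\varepsilon)-2}\ge k^{1/(15\varepsilon)}.$$

(b) Let $s$ be the largest power of two with $ks<n$. Add to the first piece a new color of total weight $w$, using the remaining points. As $w\to\infty$,
$$H_\alpha=(1+o(1))\,\frac{w^{-\alpha}\sum_c f(c)^\alpha}{(1-\alpha)\ln2},$$
where the sum is over the old colors. This sum equals $sk^\alpha$ for an equal input. By (1), it is at least $sk^\alpha(k/2)^{1-\alpha}$ for a mixed input. For large $w$ the approximation therefore distinguishes the two, and Lemma 3.1 applies. ∎

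### 3.2 Arbitrary data structures

In the set intersection problem we store sets $S_1,\dots,S_g$ of total size $N$. A query $(i,j)$ asks whether $S_i\cap S_j=\emptyset$.

The conjecture used in [EKS25] says that query time $Q$ requires $\tilde\Omega(N^2/Q^2)$ space; see also [PR10]. The recent data structure of Alman and Vassilevska Williams [AW26] is a reason to avoid that quantitative form. We use only a much weaker statement.

**Hypothesis 3.3.** *There is a $\delta>0$ such that no set intersection structure, even with bounded-error queries, has $O(N^{1+\delta})$ space and $N^{o(1)}$ query time.*

The reduction in [EKS25, Section 3.2] produces $2N$ points of unit weight in the plane. For each pair $(i,j)$ it gives, in constant time, a rectangle that contains exactly one point for each element of $S_i$ and one for each element of $S_j$. Each point is colored by its element.

Let $M=|S_i|+|S_j|$ and $L=\log(2N)\ge\log M$. If the sets are disjoint, the rectangle has entropy $\log M$. Otherwise some color has probability $2/M$, and we use this in two ways.

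First let $\alpha\ge8L$ and $\varepsilon\le1/(8L)$. Then
$$H_\alpha\le\frac{\alpha}{\alpha-1}(\log M-1)\le\log M-\frac67.$$
Hence $(1+\varepsilon)^2H_\alpha\le\log M-\frac67+\frac38<\log M$, and a $(1+\varepsilon)$-approximation decides the query.

Next fix $\alpha\in(0,\infty)$. Merging colors does not increase entropy, so the entropy is largest when exactly one color is shared. It then equals
$$\log M-\frac1{\alpha-1}\log\Bigl(1+\frac{2^\alpha-2}{M}\Bigr)=\log M-\Omega(1/M),$$
with the limiting value $\log M-2/M$ at $\alpha=1$. Thus $\varepsilon=N^{-2}$ decides the query for large $N$.

In the first case we may take $\mu=\Theta(\log N)$, and in the second $1/\varepsilon=N^2$. This proves the following theorem.

**Theorem 3.4.** *Assume Hypothesis 3.3, and let $d\ge2$. No structure of size $O(n^{1+\delta})$ computes $(1+\varepsilon)$-approximations for all $\alpha$ and $\varepsilon$ in $n^{o(1)}2^{o(\mu)}$ time. For any fixed $\alpha\in(0,\infty)$, no such structure computes them in $(n/\varepsilon)^{o(1)}$ time.*

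## 4. Deterministic Approximation

In this section we compute a short description of a distribution $q$ whose entropy is close to that of $p$ for all $\alpha\ge1$.

**Data structure.** We use Lemma 2.1 and store nothing else.

**Query procedure.** Find the pieces $P_1,\dots,P_k$ and their total weight $W$. Put
$$K=\lceil(2k)^{1/\varepsilon}\rceil.$$
Call a color *heavy* if it has rank at most $K$ in at least one piece, and *light* otherwise.

1. For each heavy color $c$, look up $f_v(c)$ in every piece. Give $q$ one entry equal to $p_c$.
2. Temporarily delete all heavy colors from the $k$ ranked lists. Let $y_{v,1}\ge y_{v,2}\ge\cdots$ be the weights left in piece $v$, padded with zeros.
3. For each piece $v$ and each $j=0,\dots,\lfloor\log n\rfloor$, compute the average $a_{v,j}$ of the $2^j$ weights $y_{v,r}$ with $2^j\le r<2^{j+1}$. Give $q$ exactly $2^j$ entries equal to $a_{v,j}/W$.
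4. Restore the lists. Return $q$ as a list of values with multiplicities.

The entries of $q$ sum to 1. Note that step 3 makes no attempt to identify light colors across pieces.

**Correctness.** Let $t$ be the vector of probabilities of the light colors. Let $t'$ be the vector of entries produced in step 3. The two vectors have the same sum.

**Lemma 4.1.** *Every entry of $t$ is at most $1/K$. Moreover, for every $\alpha\ge1$,*
$$(2k)^{1-\alpha}\sum_c t_c^\alpha\;\le\;\sum_i(t'_i)^\alpha\;\le\;\sum_c t_c^\alpha .$$

*Proof.* In each piece, a light color is either absent or preceded by $K$ colors of at least the same weight. It therefore has at most a $1/K$ fraction of the weight of that piece. Summing over the pieces gives $t_c\le1/K$.

The vector $t'$ arises from $t$ by splitting each color among the pieces and then averaging groups of entries. Hence $\operatorname{top}_r(t')\le\operatorname{top}_r(t)$ for all $r$. Karamata's inequality gives the right-hand bound.

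For the left-hand bound, take any $r$ light colors. Their weight in piece $v$ is at most $y_{v,1}+\dots+y_{v,r}$. The blocks of step 3 that meet the ranks $1,\dots,r$ contain fewer than $2r$ entries in total, and averaging preserves the sum of each block. Summing over the pieces,
$$\operatorname{top}_r(t)\le\operatorname{top}_{2kr}(t').$$
Sort $t'$ in nonincreasing order and add up consecutive groups of $2k$ entries to form a vector $t''$. Then $\operatorname{top}_r(t'')=\operatorname{top}_{2kr}(t')\ge\operatorname{top}_r(t)$. Karamata's inequality, followed by the power mean inequality in each group, gives
$$\sum_c t_c^\alpha\le\sum_i(t''_i)^\alpha\le(2k)^{\alpha-1}\sum_i(t'_i)^\alpha.\qquad∎$$

**Lemma 4.2.** *For every $\alpha\in[1,\infty]$, we have $H_\alpha(p)\le H_\alpha(q)\le(1+\varepsilon)H_\alpha(p)$.*

*Proof.* First let $1<\alpha<\infty$ and put $\beta=\alpha-1$. The distributions $p$ and $q$ agree on the heavy colors. Lemma 4.1 therefore gives $\sum_i q_i^\alpha\le\sum_c p_c^\alpha$, which is the first inequality.

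For a light color, $p_c\le1/K\le(2k)^{-1/\varepsilon}$, so $(2k)^{-\beta}\ge p_c^{\varepsilon\beta}$. For a heavy color we use only $1\ge p_c^{\varepsilon\beta}$. By Lemma 4.1,
$$\sum_i q_i^\alpha\;\ge\;\sum_{c\text{ heavy}}p_c^{1+\beta}+(2k)^{-\beta}\sum_{c\text{ light}}p_c^{1+\beta}\;\ge\;\sum_c p_c\,\bigl(p_c^\beta\bigr)^{1+\varepsilon}.$$
Jensen's inequality for the convex function $x^{1+\varepsilon}$, with weights $p_c$, now gives
$$\sum_i q_i^\alpha\;\ge\;\Bigl(\sum_c p_c^\alpha\Bigr)^{1+\varepsilon}.$$
Taking logarithms and dividing by $1-\alpha<0$ gives the second inequality.

The distribution $q$ does not depend on $\alpha$. The cases $\alpha=1$ and $\alpha=\infty$ therefore follow by taking limits. ∎

**Analysis.** There are at most $kK$ heavy colors. Steps 1, 2 and 4 perform $O(k^2K)$ list operations, and step 3 performs $O(k\log n)$. The total time is
$$O\bigl(k^2(2k)^{1/\varepsilon}\log n+k\log^2n\bigr).\tag{2}$$
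The description of $q$ has $O(kK+k\log n)$ values, and any $H_\alpha(q)$ can be evaluated in time linear in this number. Substituting the two settings of Lemma 2.1 gives our main result.

**Theorem 4.3.** *Let $P$ be a set of $n$ weighted, colored points in $\mathbb R^d$. There is a deterministic data structure of size $O(n\log^d n)$, with construction time $O(n\log^{d+1}n)$ and amortized update time $O(\log^{d+2}n)$, that answers the following query. Given a rectangle $R$ and $\varepsilon\in(0,1)$, it returns in $(\log n)^{O(d/\varepsilon)}$ time a description of a distribution $q$ such that*
$$H_\alpha(P\cap R)\le H_\alpha(q)\le(1+\varepsilon)H_\alpha(P\cap R)\qquad\text{for all }\alpha\in[1,\infty].$$
*For any constant $\delta>0$, the query time can be reduced to $2^{O(1/\varepsilon)}\log^2n$ with $O(n^{1+\delta})$ space and construction time and $O(n^\delta)$ amortized update time.*

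## 5. Randomized Approximation

We keep the same data structure and use fresh random bits in each query. The stored information is deterministic, so the guarantees of Theorem 5.3 hold even if updates and queries depend on earlier answers.

### 5.1 Sums over colors

Let $\mathcal C$ be the set of colors in $P\cap R$, possibly with one known color removed. Each $c\in\mathcal C$ has a value $\gamma(c)\ge0$ that can be computed in constant time from $f(c)$ and $W$. We want to estimate $G=\sum_{c\in\mathcal C}\gamma(c)$.

We assume that a number $\Lambda\ge1$ is known such that
$$\gamma(c)\le\Lambda\,\gamma(c')\qquad\text{whenever }c,c'\in\mathcal C\text{ and }f(c')\ge f(c)/k.\tag{3}$$

**Query procedure.** Let $J=\lfloor\log n\rfloor+1$. In one trial, choose uniformly a piece $v$, a number $j\in\{0,\dots,J-1\}$, and a rank $r\in[2^j,2^{j+1})$. If piece $v$ has no color of rank $r$, or if that color is not in $\mathcal C$, set $X=0$.

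Otherwise let $c$ be that color. Look up its weight and rank in every piece. This gives $f(c)$ and the exact probability that a trial selects $c$,
$$\pi(c)=\frac1{kJ}\sum_{v:\,f_v(c)>0}2^{-\lfloor\log\operatorname{rank}_v(c)\rfloor}.$$
Set $X=\gamma(c)/\pi(c)$. Return the average of $X$ over independent trials.

**Lemma 5.1.** *Under (3), for any $\eta\in(0,1)$, an estimate in $(1\pm\eta)G$ can be computed with high probability in $O(\Lambda k^2\eta^{-2}\log^3n)$ time.*

*Proof.* Every color of $\mathcal C$ has $\pi(c)>0$, so $\mathbb E X=G$. It remains to bound $X$.

Fix $c\in\mathcal C$. Choose a piece $v$ with $f_v(c)\ge f(c)/k$, and let $r$ be the rank of $c$ in that piece. Each of the first $r$ colors of the piece has total weight at least $f(c)/k$. At least $\max\{1,r-1\}\ge r/2$ of them belong to $\mathcal C$. By (3),
$$G\ge\frac{r\,\gamma(c)}{2\Lambda}.$$
Since $\pi(c)\ge1/(kJr)$, we obtain $0\le X\le2kJ\Lambda G$.

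By the Chernoff bound, $O(kJ\Lambda\eta^{-2}\log n)$ trials suffice. Each trial takes $O(k\log n)$ time. ∎

Suppose $g\ge0$ is nondecreasing and $g(2x)\le Cg(x)$ for all $x>0$. Then $\gamma(c)=g(f(c))$ satisfies (3) with $\Lambda=C^{\lceil\log k\rceil}$. Setting A gives the following.

**Corollary 5.2.** *For every fixed such $g$ that can be evaluated in constant time, the sum of $g(f(c))$ over the colors in a query rectangle can be $(1+\varepsilon)$-approximated with high probability in $\operatorname{polylog}(n)/\varepsilon^2$ time. This includes every fixed frequency moment $\sum_c f(c)^\alpha$ with $\alpha\ge0$.*

### 5.2 Entropy of any order

Let $0\le\alpha<\infty$. A relative approximation of $F=\sum_c p_c^\alpha$ is not enough when $F$ is close to 1, which happens if the entropy is small or if $\alpha$ is close to 1. We therefore also estimate the Tsallis entropy
$$T=\sum_c g_\alpha(p_c),\qquad g_\alpha(x)=\frac{x-x^\alpha}{\alpha-1},\qquad g_1(x)=x\ln\frac1x .$$
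It satisfies $F=1-(\alpha-1)T$.

**Query procedure.** Put $\eta=\varepsilon/20$.

1. A color with $p_c>1/2$ has rank 1 in some piece. Test the at most $k$ colors of rank 1. If one has $p_c>1/2$, compute its term of $T$ exactly and remove it from $\mathcal C$.
2. Estimate the remaining terms of $T$ by Lemma 5.1 with $\Lambda=2k$. Let $\hat T$ be the resulting estimate of $T$.
3. If $\alpha>1$, estimate $F$ by Lemma 5.1, using all colors and $\Lambda=k^\alpha$. If the estimate $\hat F$ is at most $1/2$, return $(\log\hat F)/(1-\alpha)$.
4. In all other cases return $\log\bigl(1-(\alpha-1)\hat T\bigr)/(1-\alpha)$, or $\hat T/\ln2$ if $\alpha=1$.

**Correctness.** Condition (3) is immediate in step 3. For step 2, note that $g_\alpha$ is nonnegative and concave on $(0,1]$, with $g_\alpha(1)=0$. Concavity gives
$$g_\alpha(y)\ge\frac yx\,g_\alpha(x)\quad\text{for }y\le x,\qquad g_\alpha(y)\ge\frac{1-y}{1-x}\,g_\alpha(x)\quad\text{for }x<y.$$
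Thus $g_\alpha(x)\le2k\,g_\alpha(y)$ whenever $x/k\le y\le1/2$, which is (3). With high probability, therefore, $\hat T\in(1\pm\eta)T$ and $\hat F\in(1\pm\eta)F$. We consider three cases.

*Case $\alpha\le1$.* The entropy is a concave increasing function of $T$ that vanishes at $T=0$. The output has relative error at most $\eta$.

*Case $\alpha>1$ and $\hat F\le1/2$.* Here $F\le0.53$, so $|\ln F|\ge0.63$. Also $|\ln\hat F-\ln F|\le\eta/(1-\eta)$. The relative error is at most $2\eta$.

*Case $\alpha>1$ and $\hat F>1/2$.* Put $u=1-F\le0.53$ and $\hat u=(\alpha-1)\hat T$. Then $|\hat u-u|\le\eta u$ and $\hat u\le0.56$. By the mean value theorem,
$$|\ln(1-\hat u)-\ln(1-u)|\le3\eta u\le3\eta\,|\ln(1-u)|.$$

In every case the relative error is at most $3\eta<\varepsilon/2$, so the output is a $(1+\varepsilon)$-approximation.

**Analysis.** By Lemma 5.1, the query takes
$$O\bigl(k^{\max\{\alpha,1\}+2}\,\varepsilon^{-2}\log^3n\bigr)$$
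time. No factor diverges as $\alpha\to1$. If $\alpha>1/\varepsilon$, including $\alpha=\infty$, we use the deterministic query and the bound (2) instead. In both cases the time is $O((2k)^{\mu+3}\varepsilon^{-2}\log^3n)$.

Since $H_\alpha\le\log n$, an additive error $\Delta<1$ is obtained by taking $\varepsilon=\Delta/\log n$.

**Theorem 5.3.** *Given a rectangle $R$, an order $\alpha\in[0,\infty]$ and $\varepsilon\in(0,1)$, the $O(n\log^dn)$-size structure of Theorem 4.3 returns with high probability a $(1+\varepsilon)$-approximation of $H_\alpha(P\cap R)$ in time*
$$(\log n)^{O(d(\mu+1))}/\varepsilon^2,\qquad\mu=\min\{\alpha,1/\varepsilon\}.$$
*For finite $\alpha$ and $\Delta\in(0,1)$, it returns with high probability an additive $\Delta$-approximation in $(\log n)^{O(d(\alpha+1))}/\Delta^2$ time. With $O(n^{1+\delta})$ space, the multiplicative query takes $2^{O(\mu)}\varepsilon^{-2}\log^3n$ time.*

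For static $P$, a fixed order and a fixed accuracy, the random choices can be moved to preprocessing. The pieces depend only on the positions of the $2d$ s8sides of $R$ among the input coordinates, so there are $O(n^{2d})$ distinct queries. Draw the triples $(v,j,r)$ once and store them. By a union bound, with high probability the resulting deterministic query is correct for every rectangle. This can be verified by enumeration in polynomial time.

## 6. Conclusion

In every fixed dimension, range entropies of all orders can be approximated within any fixed factor $1+\varepsilon$ using near-linear space, polylogarithmic query time and polylogarithmic update time. For orders $\alpha\ge1$, no randomness is needed.

Three questions remain open.

1. Can a deterministic structure with near-linear construction time give a small additive error, or a query time polynomial in $1/\varepsilon$, for $d\ge2$? We do not achieve either. By Theorem 3.2, for Shannon entropy such a structure cannot simply examine the pieces separately.
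2. With near-linear space, can the factor $(\log n)^{O(\mu)}$ be replaced by $2^{O(\mu)}\operatorname{polylog}n$?
3. What is the optimal space–time tradeoff for exact queries on the word RAM? Our results do not address it.
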